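# Moser's theorem with tame estimates, by the heat equation along orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the tame Moser theorem of Feola, Giuliani, Montalto and Procesi on straightening nearly constant vector fields on tori. The conjugacy is the limit of Gaussian time averages of the flow, and convergence follows from one energy inequality. The proof uses no KAM or Nash–Moser iteration, no smoothing operators and no paradifferential calculus. It covers Lipschitz dependence on parameters, reversibility and the measure estimate, and it loses $2\tau+1$ derivatives instead of $2\tau+4$.

## 1. Introduction

### The theorem

Let $\mathbb T^N=\mathbb R^N/2\pi\mathbb Z^N$. For a real vector-valued function $u=\sum_k u_ke^{ik\cdot\theta}$, put $\langle u\rangle=u_0$ and
$$
(u,w)_s=\sum_{k\ne0}|k|^{2s}\,u_k\cdot\overline{w_k},\qquad [u]_s^2=(u,u)_s,\qquad \|u\|_s^2=|\langle u\rangle|^2+[u]_s^2 .
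$$
Here $|k|$ may be the Euclidean or the $\ell^1$ norm. We write $|u|_\infty$ for the supremum norm and $V\cdot\partial u=(Du)V$. For functions of a parameter $\xi\in\mathcal O$, set, as in [FGMP],
$$
\|u\|_s^{\gamma,\mathcal O}=\sup_{\xi}\|u(\xi)\|_s+\gamma\sup_{\xi\ne\xi'}\frac{\|u(\xi)-u(\xi')\|_{s-1}}{|\xi-\xi'|}.
$$
If $u$ does not depend on $\theta$, we denote this norm by $|u|^{\gamma,\mathcal O}$. Fix $\tau>N-1$ and put
$$
p=\lfloor N/2\rfloor+2,\qquad 
\mathcal D_\gamma=\{\alpha\in\mathbb R^N:\ |\alpha\cdot k|\ge\gamma|k|^{-\tau}\ \text{ for all }k\in\mathbb Z^N\setminus\{0\}\}.
$$
Constants $C$, and those implicit in $\lesssim$, depend only on $N$, $\tau$ and the Sobolev index in the formula.

**Theorem.** *There is $\eta_\star=\eta_\star(N,\tau)>0$ with the following property. Let $\gamma\in(0,1)$, let $\mathcal O\subset\mathbb R^N$ be compact, and let $f_0(\cdot;\xi)\in C^\infty(\mathbb T^N,\mathbb R^N)$, $\xi\in\mathcal O$, satisfy*
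$$
\delta:=\gamma^{-1}\|f_0\|^{\gamma,\mathcal O}_{p+2\tau+2}\le\eta_\star .
$$
*Then there is a Lipschitz map $\alpha_\infty:\mathcal O\to\mathbb R^N$ such that:*

**(i)** $|\alpha_\infty-\mathrm{id}-\langle f_0\rangle|^{\gamma,\mathcal O}\lesssim\gamma\delta^2$.

**(ii)** *For each $\xi\in\mathcal O_\infty:=\alpha_\infty^{-1}(\mathcal D_\gamma)$, a smooth diffeomorphism $\Psi=\mathrm{id}+\beta(\cdot;\xi)$ of $\mathbb T^N$ pushes the field $\xi+f_0$ forward to the constant field $\alpha_\infty(\xi)$. That is,*
$$
\xi+f_0+(\xi+f_0)\cdot\partial\beta=\alpha_\infty(\xi).
$$
*Moreover, for every real $s\ge\lfloor N/2\rfloor+3$,*
$$
\|\beta\|_s^{\gamma,\mathcal O_\infty}\lesssim\gamma^{-1}\|f_0\|_{s+2\tau+1}^{\gamma,\mathcal O}.
$$

**(iii)** *If $f_0$ is even in $\theta$, then $\beta$ is odd.*

**(iv)** *The set $\mathcal O\setminus\alpha_\infty^{-1}(\mathcal D_{3\gamma})$ has measure at most $C(N,\tau,\mathcal O)\,\gamma$.*

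This gives the Tame Moser Theorem [FGMP, Theorem 3.1]. There $\tau=N+2$, the loss is $2\tau+4$, and smallness is assumed at some index $s_1\ge s_0+2\tau+4$, where $s_0\ge\lfloor N/2\rfloor+3$. Every such $s_1$ is admissible here. The set $\mathcal O_\infty^{2\gamma}$ of [FGMP] lies between $\alpha_\infty^{-1}(\mathcal D_{3\gamma})$ and $\mathcal O_\infty$. Statement (i) refines their bound on $\alpha_\infty-\mathrm{id}$. The numerical constant in that bound depends on the normalization of the Sobolev norm, as explained in Remark 2.

### Previous proofs

The straightening theorem is due to Arnold [Ar] and Moser [Mo]. For analytic fields there are short iterative proofs by Pöschel [P1], following Rüssmann, and by Bounemoura and Fischler [BF]. Pöschel [P2] and Paulusch [Pa] treat a single field of low regularity, again by iteration; we do not aim at their regularity thresholds.

The theorem above also requires tame bounds in all Sobolev norms, Lipschitz in $\xi$, under smallness in one fixed norm. In [FGMP] these bounds are carried through a quadratic KAM iteration.

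The simplest previous proof known to me is that of Alazard and Shao [AS2, Section 6], based on [AS1]. They obtain essentially the same theorem, without optimizing the indices. They paralinearize the conjugacy equation, solve the resulting equation by a contraction in a Sobolev space, and return to the original equation by a Neumann series. This rests on Littlewood–Paley theory, the calculus of paraproducts and a quantitative form of Bony's paralinearization theorem.

### What is new

The main contribution is the proof. Let $\varphi^\sigma$ be the flow of $X=\xi+f_0$, lifted to $\mathbb R^N$, and put
$$
\Psi_t(\theta)=\frac1{\sqrt{4\pi t}}\int_{\mathbb R}e^{-\sigma^2/4t}\,\varphi^\sigma(\theta)\,d\sigma,\qquad \Psi_0=\mathrm{id}. \tag{1}
$$
We show directly that the zero-mean part of $\Psi_t-\mathrm{id}$ converges to the required $\beta$ as $t\to\infty$. This simplifies the argument in three ways.

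* The approximate conjugacies are explicit. There is no iteration or fixed point problem in a function space, and there are no scales to choose.
* The only nonlinear estimates needed are the two elementary inequalities of Lemma 1. Even the tame estimates for composition and inversion follow from them.
* One computation gives both the convergence and the tame bounds, for every $s$.

Apart from calculus, Fourier series and Gronwall's inequality, we use only the Brouwer and Banach fixed point theorems in $\mathbb R^N$ and the extension of real Lipschitz functions.

### Sources of the ideas

Averaging the dynamics to obtain approximate conjugacies is classical; see Herman [He]. Continuous normalization appears in Treschev's normalization flow [Tr]. Karaliolios [Ka] uses a rotation vector to control the mean of the perturbation in a KAM scheme, as we do with condition (R) below.

Equation (8) is a pressureless relative of Moffatt's magnetic relaxation equation and of Eulerian curve shortening; see [BFV, BD]. Energy estimates combined with the Diophantine inequality (3) are used in magnetohydrodynamics by Chen, Zhang and Zhou [CZZ]. Dai, Lai and Zhang proved stability of magnetic relaxation near Diophantine fields; see the account in [FGZ].

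Inequality (5) is a commutator estimate of Kato–Ponce type [KP]. Step 3 below is Łojasiewicz's finite length argument [Lo]. Section 4 follows the usual practice of introducing Moser's modifying term and then eliminating it.

## 2. Fourier inequalities

Since $p-1>N/2$, the Cauchy–Schwarz inequality gives
$$
|u-\langle u\rangle|_\infty+|Du|_\infty\lesssim\sum_k|k|\,|u_k|\lesssim[u]_p. \tag{2}
$$
Small divisors enter only through the immediate inequality
$$
[u]_{s-\tau}\le[\alpha\cdot\partial u]_s\qquad(\alpha\in\mathcal D_1,\ s\in\mathbb R). \tag{3}
$$

**Lemma 1.** *For $s\ge p$ and smooth $V,u,w$,*
$$
[V\cdot\partial u]_s\lesssim\|V\|_p[u]_{s+1}+[V]_s[u]_p, \tag{4}
$$
$$
\big|(V\cdot\partial u,w)_s+(u,V\cdot\partial w)_s\big|\lesssim [V]_p[u]_s[w]_s+[V]_s[u]_p[w]_s+[V]_s[u]_s[w]_p. \tag{5}
$$

*Proof.* Inequality (4) follows from $|j+k|^s\lesssim|j|^s+|k|^s$, Young's inequality $\ell^1*\ell^2\subset\ell^2$, and (2).

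The expression in (5) equals
$$
i\sum_{j+k+l=0}(V_j\cdot m)(u_k\cdot w_l),\qquad 
m=|l|^{2s}k+|k|^{2s}l=(|l|^{2s}-|k|^{2s})k-|k|^{2s}j .
$$
Let $K=\max(|j|,|k|,|l|)$. The first formula for $m$ gives $|m|\lesssim\min(|k|,|l|)K^{2s}$. The second gives $|m|\lesssim|j|K^{2s}$. Since $j+k+l=0$, the two largest of $|j|,|k|,|l|$ are at least $K/2$. Therefore
$$
|m|\lesssim|j|\,|k|^s|l|^s+|j|^s|k|\,|l|^s+|j|^s|k|^s|l| .
$$
In each of the three resulting sums, apply Cauchy–Schwarz to the two factors with exponent $s$, and (2) to the remaining factor. ∎

## 3. The heat equation along orbits

For a smooth vector field $X$ and a vector $\alpha$, consider the following condition.

**(R)** *For every $b\in C^\infty(\mathbb T^N,\mathbb R^N)$, the vector $\alpha$ lies in the convex hull of the values of $X+X\cdot\partial b$.*

It expresses that $\alpha$ is a rotation vector of $X$. Lemma 3 will show that it can always be achieved by adding a constant to $X$.

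**Proposition 2.** *There is $\eta=\eta(N,\tau)\in(0,1]$ with the following property. Let $\alpha\in\mathcal D_1$, and let $X$ satisfy (R) and $[X]_{p+2\tau+1}\le\eta$. Put $M_s=[X]_{s+\tau+1}$.*

*Then the zero-mean part of $\Psi_t-\mathrm{id}$ converges in $C^\infty$ to a function $\beta$, the map $\Psi=\mathrm{id}+\beta$ is a diffeomorphism, and $X+X\cdot\partial\beta=\alpha$. For all $s\ge p$ and all smooth $w$,*
$$
\|\beta\|_s\lesssim M_s,\qquad [w\circ\Psi^{\pm1}]_s\lesssim[w]_s+M_s[w]_p. \tag{6}
$$
*If $X$ is even, then $\beta$ is odd.*

*Proof.* **Step 1: the equations.** Put $L=X\cdot\partial$. The group law of the flow gives $\partial_\sigma\varphi^\sigma=L\varphi^\sigma$. By Gronwall's inequality, each derivative of $\varphi^\sigma$ grows at most exponentially in $|\sigma|$. We may therefore differentiate (1) and integrate by parts twice in $\sigma$, which gives
$$
\partial_t\Psi_t=L^2\Psi_t .
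$$
The function $\Psi_t-\mathrm{id}$ is periodic, and it is smooth on $[0,\infty)\times\mathbb T^N$.

As long as $|D\Psi_t-I|_\infty<1$ in operator norm, $\Psi_t$ is a diffeomorphism. Define the time-dependent fields
$$
Y=(\Psi_t)_*X=(L\Psi_t)\circ\Psi_t^{-1},\qquad G=Y\cdot\partial Y .
$$
By the chain rule, $L(w\circ\Psi_t)=(Y\cdot\partial w)\circ\Psi_t$ for every $w$. Taking $w=Y$ gives
$$
\partial_t\Psi_t=G\circ\Psi_t. \tag{7}
$$
Differentiating $Y\circ\Psi_t=L\Psi_t$ in $t$ now gives
$$
\partial_tY=Y\cdot\partial G-G\cdot\partial Y,\qquad Y|_{t=0}=X. \tag{8}
$$

Put $a(t)=[Y]_p+[Y]_p^2+[G]_p$. Let $[0,T)$ be the maximal interval on which
$$
|D\Psi_t-I|_\infty<1\qquad\text{and}\qquad\int_0^ta<1. \tag{9}
$$
Clearly $T>0$. We work on this interval, with constants independent of $T$.

**Step 2: the energy inequality.** Let $s\ge p$. By (8),
$$
\tfrac{d}{dt}[Y]_s^2=2(Y\cdot\partial G,Y)_s-2(G\cdot\partial Y,Y)_s .
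$$
Apply (5) with $(V,u,w)=(Y,G,Y)$ and with $(V,u,w)=(G,Y,Y)$. Since $(G,Y\cdot\partial Y)_s=[G]_s^2$, we obtain
$$
\tfrac{d}{dt}[Y]_s^2+2[G]_s^2\le C[Y]_p[Y]_s[G]_s+C[G]_p[Y]_s^2 .
$$
The first term on the right is at most $[G]_s^2+C^2[Y]_p^2[Y]_s^2$. Hence
$$
\tfrac{d}{dt}[Y]_s^2+[G]_s^2\le Ca\,[Y]_s^2. \tag{10}
$$
By Gronwall's inequality and (9),
$$
[Y]_s\lesssim[X]_s\qquad\text{for every }s\ge p. \tag{11}
$$

**Step 3: finite length.** We claim that
$$
\int_0^T\big([G]_s+[Y]_{s-\tau}\big)\,dt\lesssim M_s\qquad\text{for every }s\ge p. \tag{12}
$$
Write $y=[Y]_s$, $z=[Y]_{s-\tau}$, $g=[G]_s$, $M=M_s$ and $\kappa=\tau/(\tau+1)<1$. If $y$ vanishes at some time, then by (10) all of $y,z,g$ vanish from then on. So it suffices to integrate over the initial interval on which $y>0$, where also $z>0$.

Condition (R) with $b=\Psi_t-\mathrm{id}$ says that $\alpha$ lies in the convex hull of the values of $Y$. By (2), $|\langle Y\rangle-\alpha|\lesssim[Y]_p$, and so
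$$
\|Y-\alpha\|_p\lesssim[Y]_p. \tag{13}
$$
Since $\alpha\cdot\partial Y=G-(Y-\alpha)\cdot\partial Y$, inequalities (3), (4), (13) and (11) give
$$
z\le g+C[Y]_p[Y]_{s+1}\le g+CaM. \tag{14}
$$
Since $(1+\kappa)s=(s-\tau)+\kappa(s+\tau+1)$, Hölder's inequality and (11) give
$$
y^{1+\kappa}\le z\,[Y]_{s+\tau+1}^{\kappa}\lesssim zM^\kappa .
$$
Insert (14) for the last term of the inequality $2g\le g^2/z+z$. This yields
$$
g\le\frac{g^2}{z}+CaM\lesssim M^\kappa\frac{g^2}{y^{1+\kappa}}+aM. \tag{15}
$$
On the other hand, dividing (10) by $y^{1+\kappa}$ gives
$$
\frac{2}{1-\kappa}\,\frac{d}{dt}\,y^{1-\kappa}+\frac{g^2}{y^{1+\kappa}}\le Ca\,y^{1-\kappa}.
$$
We have $y\lesssim M$ and $\int a\le1$, so integration gives $\int g^2y^{-1-\kappa}\lesssim M^{1-\kappa}$. Then $\int g\lesssim M$ by (15), and $\int z\lesssim M$ by (14). This proves (12).

**Step 4: $T=\infty$.** Take $s=p+\tau$ in (12), and use $[Y]_p\lesssim1$ from (11). We get
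$$
\int_0^Ta\lesssim M_{p+\tau}\le\eta .
$$
By (7), $\partial_tD\Psi_t=(DG\circ\Psi_t)D\Psi_t$, and $|DG|_\infty\lesssim a$ by (2). Hence $|D\Psi_t-I|_\infty\le e^{C\eta}-1$.

Choose $\eta$ so small that both quantities in (9) are at most $1/2$ on $[0,T)$. If $T$ were finite, (9) would persist beyond $T$ by continuity. Thus $T=\infty$. This is the only smallness condition in the proof, and it does not involve $s$.

**Step 5: composition.** Let $w$ be smooth and nonconstant. By (7), the function $w_t=w\circ\Psi_t^{-1}$ solves $\partial_tw_t=-G\cdot\partial w_t$. Applying (5) to the triple $(G,w_t,w_t)$ gives
$$
\Big|\tfrac{d}{dt}[w_t]_s\Big|\lesssim[G]_p[w_t]_s+[G]_s[w_t]_p .
$$
Recall that $\int_0^\infty[G]_p\le1$ and $\int_0^\infty[G]_s\lesssim M_s$. Apply Gronwall's inequality in either direction of time, first for $s=p$ and then for general $s$. The result is
$$
[w_t]_s\lesssim[w_{t'}]_s+M_s[w_{t'}]_p\qquad\text{for all }t,t'\ge0 .
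$$
Use this from time $0$ to time $t$. Then use it from time $t$ to time $0$, with $w\circ\Psi_t$ in place of $w$. We obtain
$$
[w\circ\Psi_t^{\pm1}]_s\lesssim[w]_s+M_s[w]_p, \tag{16}
$$
which also holds trivially for constant $w$.

**Step 6: the limit.** Let $\beta_t$ be the zero-mean part of $\Psi_t-\mathrm{id}$. By (7), (16) and (12),
$$
\int_0^\infty\|\partial_t\beta_t\|_s\,dt=\int_0^\infty[G\circ\Psi_t]_s\,dt\lesssim\int_0^\infty\big([G]_s+M_s[G]_p\big)\,dt\lesssim M_s .
$$
So $\beta_t$ converges in every $H^s$ to a function $\beta$ with $\|\beta\|_s\lesssim M_s$. Since $|D\beta|_\infty\le1/2$, the map $\Psi=\mathrm{id}+\beta$ is a diffeomorphism.

By (13),
$$
|X+X\cdot\partial\beta_t-\alpha|_\infty=|Y-\alpha|_\infty\lesssim a(t).
$$
The left side converges as $t\to\infty$ and the right side is integrable. Hence $X+X\cdot\partial\beta=\alpha$.

Translations preserve the seminorms, so (16) also holds with $\mathrm{id}+\beta_t$ in place of $\Psi_t$. These maps converge uniformly to $\Psi$. Their inverses are $2$-Lipschitz, and so converge uniformly to $\Psi^{-1}$. Fatou's lemma for the Fourier coefficients now gives the second bound in (6).

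Finally, if $X$ is even, then $\varphi^{-\sigma}(-\theta)=-\varphi^\sigma(\theta)$. The Gaussian in (1) is even, so $\Psi_t$ is odd, and so is $\beta$. ∎

## 4. Parameters

**Lemma 3.** *For every $\alpha\in\mathbb R^N$ and every smooth field $f$, there is $c\in\mathbb R^N$ such that $X=c+f$ satisfies (R).*

*Proof.* Let $x_c$ solve $\dot x=c+f(x)$ with $x(0)=0$. For each integer $n\ge1$, the map
$$
c\longmapsto\alpha-\frac1n\int_0^nf(x_c(\sigma))\,d\sigma
$$
is continuous and takes values in the closed ball of radius $|f|_\infty$ about $\alpha$. By Brouwer's theorem it has a fixed point $c_n$ in this ball, and then $x_{c_n}(n)=n\alpha$. Let $c$ be a limit point of $(c_n)$.

For any $b$, the average of $(I+Db)(c_n+f)$ along $x_{c_n}|_{[0,n]}$ equals $\alpha+(b(n\alpha)-b(0))/n$. Hence $\alpha$ is a limit of averages of $(I+Db)(c+f)=X+X\cdot\partial b$. The convex hull of the values of this function is compact, so it contains $\alpha$. ∎

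Call a pair $(\alpha,f)$ *admissible* if $\alpha\in\mathcal D_1$, $f$ is smooth, $\langle f\rangle=0$ and $\|f\|_{p+2\tau+2}\le\eta$. For each admissible pair, choose $c$ by Lemma 3, and let $\beta$ be given by Proposition 2 for $X=c+f$. Averaging the equation $X+X\cdot\partial\beta=\alpha$ gives
$$
\alpha=c+\langle f\cdot\partial\beta\rangle. \tag{17}
$$

**Lemma 4.** *If $\eta=\eta(N,\tau)$ is small enough, the following holds. Let $(\alpha,f)$ and $(\alpha',f')$ be admissible. Write $\Delta\beta=\beta-\beta'$, and similarly for the other quantities, and put $d=|\Delta\alpha|+\|\Delta f\|_{p+\tau}$. Then, for $s\ge p$,*
$$
\|\Delta\beta\|_s\lesssim B_s:=\|\Delta f\|_{s+\tau}+\big(\|f\|_{s+2\tau+2}+\|f'\|_{s+2\tau+2}\big)\,d. \tag{18}
$$

*Proof.* Subtracting the two conjugacy equations gives
$$
X\cdot\partial\Delta\beta=R,\qquad R:=\Delta\alpha-\Delta c-\Delta f-(\Delta c+\Delta f)\cdot\partial\beta' .
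$$
Each component of $R$ vanishes at a maximum point of the corresponding component of $\Delta\beta$. Since $|D\beta'|_\infty\lesssim\eta$, this gives $|\Delta c|\lesssim d+\eta|\Delta c|$. Thus $|\Delta c|\lesssim d$ if $\eta$ is small.

By (4) and (6),
$$
[R]_{s+\tau}\lesssim\|\Delta f\|_{s+\tau}+d\,\|\beta'\|_{s+\tau+1}\lesssim B_s .
$$
In particular $[R]_p\lesssim B_p\lesssim d$. The function $v=(\Delta\beta)\circ\Psi^{-1}$ solves $\alpha\cdot\partial v=R\circ\Psi^{-1}$. By (3) and (6),
$$
[v]_s\le[R\circ\Psi^{-1}]_{s+\tau}\lesssim B_s+\|f\|_{s+2\tau+1}\,d\lesssim B_s .
$$
In particular $[v]_p\lesssim d$. Since $\Delta\beta=v\circ\Psi$ has zero mean, a last use of (6) gives
$$
\|\Delta\beta\|_s\lesssim[v]_s+\|f\|_{s+\tau+1}[v]_p\lesssim B_s. \qquad ∎
$$

### Proof of the Theorem

**Scaling.** Replace $\mathcal O$ by $\gamma^{-1}\mathcal O$ and $f_0(\theta;\xi)$ by $\gamma^{-1}f_0(\theta;\gamma\xi)$. This turns $\gamma^{-1}\|f_0\|_s^{\gamma,\mathcal O}$ into the corresponding norm with $\gamma=1$. If $\tilde\alpha,\tilde\beta$ solve the scaled problem, then $\gamma\tilde\alpha(\xi/\gamma)$ and $\tilde\beta(\theta;\xi/\gamma)$ solve the original one, with the stated bounds. It therefore suffices to prove (i)–(iii) for $\gamma=1$, with constants independent of $\mathcal O$. We take $\eta_\star\le\eta$ small.

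**Proof of (i).** Put $f(\xi)=f_0(\xi)-\langle f_0(\xi)\rangle$. For $(\alpha,\xi)\in\mathcal D_1\times\mathcal O$, the pair $(\alpha,f(\xi))$ is admissible. Using its $\beta$, define
$$
q(\alpha,\xi)=\langle f(\xi)\cdot\partial\beta\rangle .
$$
By (6) and (18) with $s=p$, we have $\|\beta\|_p\lesssim\delta$ and $\|\Delta\beta\|_p\lesssim\delta(|\Delta\alpha|+|\Delta\xi|)$. Hence
$$
|q|\lesssim\delta^2,\qquad|\Delta q|\lesssim\delta^2(|\Delta\alpha|+|\Delta\xi|). \tag{19}
$$

A real $\Lambda$-Lipschitz function $h$ on a subset of a metric space has the $\Lambda$-Lipschitz extension $x\mapsto\inf_{x'}\big(h(x')+\Lambda\operatorname{dist}(x,x')\big)$ [Mc]. Truncating the extension preserves the supremum bound as well. Applying this to each component, we extend $q$ to $\mathbb R^N\times\mathcal O$ so that (19) still holds.

For small $\delta$ and each $\xi\in\mathcal O$, the contraction principle in $\mathbb R^N$ gives a unique solution $\alpha=\alpha_\infty(\xi)$ of
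$$
\alpha=\xi+\langle f_0(\xi)\rangle+q(\alpha,\xi). \tag{20}
$$
Taking differences in (20) gives $|\Delta\alpha_\infty|\le2|\Delta\xi|$. Now (19) and (20) give (i).

**Proof of (ii) and (iii).** Suppose that $\alpha_\infty(\xi)\in\mathcal D_1$, and take the $c$ and $\beta$ of the admissible pair $(\alpha_\infty(\xi),f(\xi))$. Comparing (17) with (20) shows that $c=\xi+\langle f_0(\xi)\rangle$. Thus $X=c+f(\xi)$ is exactly the given field $\xi+f_0(\xi)$.

Proposition 2 gives the conjugacy, statement (iii), and the bound $\|\beta\|_s\lesssim\|f_0(\xi)\|_{s+\tau+1}$. For two points of $\mathcal O_\infty$ we have $d\lesssim|\Delta\xi|$. So (18), at the index $s-1\ge p$, gives
$$
\|\Delta\beta\|_{s-1}\lesssim\|f_0\|_{s+2\tau+1}^{1,\mathcal O}\,|\Delta\xi| .
$$
This proves (ii).

**Proof of (iv).** Return to the original scale. By (i), for small $\delta$ the map $\alpha_\infty-\mathrm{id}$ is bounded by $1$ and is $\frac12$-Lipschitz. So $\alpha_\infty$ has a $2$-Lipschitz inverse on its image, and this image lies in a ball $B$ depending only on $\mathcal O$.

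The set $B\setminus\mathcal D_{3\gamma}$ is covered by the slabs $|\alpha\cdot k|<3\gamma|k|^{-\tau}$, $k\ne0$. Its measure is therefore at most
$$
C_B\,\gamma\sum_{k\ne0}|k|^{-\tau-1},
$$
and the sum converges because $\tau>N-1$. A $2$-Lipschitz map multiplies Lebesgue measure by at most $2^N$. This proves (iv). ∎

## 5. Two remarks

**Remark 1 (transport equations).** Suppose that the $i$-th component of $f_0$ vanishes identically. By (1), so does the $i$-th component of $\beta$, and hence that of $q$. The $i$-th component of $\alpha_\infty(\xi)$ is then $\xi_i$. This gives the form of the theorem used in [FGMP, Section 4] to reduce quasi-periodic transport equations to constant coefficients.

**Remark 2 (the constant in the frequency bound).** In [FGMP] the bound is printed as $|\alpha_\infty-\mathrm{id}|^{\gamma,\mathcal O}\le\gamma\delta$, and the iteration there yields it up to a constant factor. That paper uses two equivalent Sobolev norms.

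For the norm $\|u\|_{L^2}+\|D^su\|_{L^2}$ of its appendix, taken with Lebesgue measure, we have $|\langle u\rangle|\le(2\pi)^{-N/2}\|u\|_{L^2}$. So (i) gives the bound $((2\pi)^{-N/2}+C\delta)\gamma\delta\le\gamma\delta$, exactly as printed.

For the Fourier norm used here, (i) gives $(1+C\delta)\gamma\delta$, and the factor cannot be replaced by $1$. To see this, take $N=1$, $\mathcal O=[4,5]\cup\{9\}$, a small $\varepsilon>0$, and
$$
f_0(\theta;\xi)=\varepsilon(\xi-4+\cos\theta)\quad(4\le\xi\le5),\qquad f_0(\theta;9)=2\varepsilon .
$$
Then $\gamma\delta=2\varepsilon+\gamma\varepsilon$, whichever Sobolev index is used. Any $\alpha_\infty$ within distance $1$ of the identity satisfies $\alpha_\infty\ge3$, so the conjugacy equation must hold for every $\xi\in\mathcal O$. It forces $\alpha_\infty=\langle1/(\xi+f_0)\rangle^{-1}$. Thus $\alpha_\infty(9)-9=2\varepsilon$, while on $[4,5]$ the function
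$$
\alpha_\infty(\xi)=\sqrt{(\xi+\varepsilon(\xi-4))^2-\varepsilon^2}
$$
has derivative greater than $1+\varepsilon$. Hence $|\alpha_\infty-\mathrm{id}|^{\gamma,\mathcal O}>\gamma\delta$.
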